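\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\K}{\mathcal{K}}

\title{Note on Complete Families of Identities behind Soft Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soft theorems have led to two sets of identities, both studied by Rao and Feng. The first concerns the half-soft function. We refine it, extend it to all orders in a Moyal parameter, and find every polynomial weight for which it holds. The second concerns the KLT momentum kernel and contains an angular momentum identity, conjectured by Du, Feng, Fu and Wang, which Rao and Feng left open. We prove this conjecture for any number of particles, and extend it to any spacetime dimension and to the open string at finite $\alpha'$. The proof rests on a shift symmetry of the transformation matrices between BCJ bases. We also show that in field theory this symmetry, together with scaling, accounts for all first-order identities of the same form.
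\end{abstract}

\noindent\textbf{Keywords:} Amplitudes, Soft Theorem, KLT Relation

\section{Introduction}

When one massless particle becomes soft, a tree amplitude factorizes into a universal operator and an amplitude with one leg fewer \cite{Low,Weinberg}. Cachazo and Strominger showed that for gravitons this persists through three orders in the soft momentum \cite{CS}, and Casali obtained two orders for gluons \cite{Casali}. These theorems were then examined for rational one-loop amplitudes \cite{HHW} and combined with the KLT relation \cite{KLT} in \cite{DFFW,Schwab,AH}. Two sets of identities came out of that work. They are the subject of the paper of Rao and Feng \cite{RF}, which is our starting point.

The first set involves the half-soft function $h$ of \cite{BDPR,FH}. In their study of all-plus gravity amplitudes, He, Huang and Wen \cite{HHW} found
\be
\sum_{b\neq n}\<bn\>^2\sum_{N,M}h(b,n,N)\,h(b,n,M)\,\<b|K_M|n]\<n|K_N|b]^3=0. \label{HHW}
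\ee
Here $n\geq4$, the pair $(N,M)$ runs over the ordered splittings of $\{1,\ldots,n-1\}\setminus b$ into two nonempty sets, and $K_N,K_M$ are their total momenta. Rao and Feng proved \eqref{HHW} by a BCFW induction.

To describe the family to which \eqref{HHW} belongs, put $u_i=\<in\>\tilde\lambda_i$ and $u_N=\sum_{i\in N}u_i$. For a weight $f(u,v)=-f(v,u)$ depending on two spinors, define
\be
I[f]=\sum_{b\neq n}\frac{1}{\<bn\>}\sum_{N,M}h(b,n,N)\,h(b,n,M)\,\<b|K_M|n]\,f(u_N,u_M). \label{I}
\ee
A symmetric weight would drop out, because $\<b|K_M|n]=-\<b|K_N|n]$. Momentum conservation gives $[u_Nu_M]=\<bn\>\<n|K_N|b]$, so \eqref{HHW} is the case $f=[uv]^3$. We will prove that \emph{for polynomial $f$, the sum $I[f]$ vanishes at all $n$ if and only if}
\be
f(u,v)=c_1[uv]+c_3[uv]^3+[uv]\big(\phi(u)+\phi(v)-\phi(u+v)\big), \label{weights}
\ee
\emph{where $c_1,c_3$ are constants and $\phi$ is any odd polynomial.} For these weights a finer statement holds. \emph{The quantity}
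\be
Q_{ij}[f]=\sum_{b\neq i,j,n}\frac{\<ib\>\<jb\>}{\<ij\>\<bn\>^2}\sum_{N\ni i,\;M\ni j}h(b,n,N)\,h(b,n,M)\,f(u_N,u_M) \label{Q}
\ee
\emph{is the same for all pairs of distinct $i,j<n$.} We evaluate it, and obtain these identities as the lowest order of a series of identities in a Moyal parameter $\hbar$.

The second set is needed to derive the subleading soft graviton theorem from the soft gluon theorem through the KLT relation \cite{DFFW}. For each $t\in T=\{1,\ldots,n-2\}$, the momentum kernel $S_t=S[\alpha_t|\beta_t]_{p_{n-1}}$ pairs the BCJ bases $A(t,\alpha_t,n-1,n)$ and $A(t,n-1,\beta_t,n)$ \cite{BCJ}. Let $D_{rt}$ and $C_{tr}$ be the matrices that express these two bases through the ones labeled by $r$. Du, Feng, Fu and Wang conjectured that
\be
D_{rt}\,S_t\,C_{tr}=S_r,\qquad\qquad \sum_{t\in T}D_{rt}\,S_t\,J_t(C_{tr})=0, \label{DFFW}
\ee
where $J_t$ is the anti-holomorphic angular momentum of leg $t$. Rao and Feng proved the first identity. They rewrote the second in CHY variables but left it unproved, and they suggested that it should extend to any dimension. A version in arbitrary dimension had been assumed by Schwab \cite{Schwab} in his treatment of closed strings. We know of no later proof of either version.

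The first identity gives $D_{rt}S_t=S_rC_{rt}$, and $S_r$ is generically invertible. The second identity is therefore the case $X_t=J_t$ of
\be
\sum_{t\in T}C_{rt}\,X_t(C_{tr})=0,\qquad\text{where}\quad\sum_{t\in T}X_t=0 \label{master}
\ee
and the $X_t$ are first-order derivatives in the Mandelstam variables. For distinct $t,j\in T$, let $\eta_{tj}$ be the derivative along the shift
\be
\delta s_{tj}=\delta s_{n-1,n}=1,\qquad \delta s_{j,n-1}=\delta s_{tn}=-1, \label{eta}
\ee
with all other $s_{kl}$ fixed. Let $E$ be the scaling operator, $Es_{kl}=s_{kl}$. Our main result is that \emph{\eqref{master} holds whenever}
\be
X_t=c_tE+\sum_{j\in T\setminus t}\big(m_{tj}\,\eta_{tj}-m_{jt}\,\eta_{jt}\big),\qquad \sum_{t\in T}c_t=0, \label{solutions}
\ee
\emph{with arbitrary coefficients $m_{tj}$, and that for $n\geq5$ and generic Mandelstam variables it has no other solutions.} The operators $J_t$ have the form \eqref{solutions} with $c_t=0$, and so do their analogues in any dimension. This proves the conjecture. For $c_t=0$, the identity \eqref{master} also holds for the transformation matrices of open string amplitudes at finite $\alpha'$.

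Section \ref{sec2} treats the half-soft function and section \ref{sec3} the momentum kernel. In each we give a preliminary result, prove the identities, and then prove that the list is complete. The two sections are independent.

\section{Identities of the Half-soft Function}
\label{sec2}

Let $P=\{1,\ldots,n-1\}$. By Lorentz and little group covariance we may take $\lambda_n=(-1,0)$ and $\lambda_i=(z_i,1)$ for $i\in P$. Then $\<in\>=1$, $\<ij\>=z_{ij}\equiv z_i-z_j$ and $u_i=\tilde\lambda_i$. Momentum conservation becomes
\be
\sum_{i\in P}u_i=0,\qquad \tilde\lambda_n=\sum_{i\in P}z_iu_i. \label{cons}
\ee
The second equation only fixes $\tilde\lambda_n$, so the $z_i$ are unconstrained. We drop the argument $n$ of $h$. By the matrix-tree theorem, the determinant that defines $h$ is a sum over the trees with vertex set $N$ \cite{BDPR,FH},
\be
h(b,N)=\sum_{\text{trees}}\;\prod_{\text{edges }(kl)}\frac{[kl]}{z_{kl}}\;\prod_{k\in N}z_{kb}^{\deg k-2}. \label{trees}
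\ee

From \eqref{cons} we have $\tilde\lambda_n=\sum_i z_{ib}u_i$, and hence $\<b|K_M|n]=\sum_{i\in N,j\in M}z_{ib}z_{jb}[ij]$. The terms with both labels in $M$ cancel by antisymmetry. It follows that
\be
I[f]=\sum_{i\neq j}z_{ij}[ij]\,Q_{ij}[f],\qquad\text{while}\qquad
\sum_{i\neq j}z_{ij}[ij]=2\sum_{i,j}z_i[u_iu_j]=0. \label{IQ}
\ee
Thus $I[f]$ vanishes as soon as $Q_{ij}[f]$ is independent of $i$ and $j$.

\subsection{A deformed half-soft function}

We use the structure constants of the Moyal bracket,
\be
\sigma_\hbar(x)=\frac{\sinh\hbar x}{\hbar}=x+\frac{\hbar^2x^3}{6}+\frac{\hbar^4x^5}{120}+\ldots,
\ee
which are familiar from deformed self-dual gravity \cite{Strachan,Chacon,BHS,Monteiro}. Take a set $L$ of $p+2$ labels with $\sum_{k\in L}u_k=0$, and choose distinct $i,j\in L$. For an ordering $\gamma$ of the other $p$ labels, put $U_0=u_i$ and $U_l=U_{l-1}+u_{\gamma_l}$, so that $U_p=-u_j$. Define
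\be
H_\hbar(L)=\frac{1}{z_{ij}}\sum_\gamma\frac{\prod_{l=1}^p\sigma_\hbar([U_{l-1}U_l])}{z_{i\gamma_1}z_{\gamma_1\gamma_2}\cdots z_{\gamma_pj}}. \label{H}
\ee
For $p=0$ this means $1/z_{ij}^2$.

The sum \eqref{H} does not depend on the choice of $i,j$. This follows from the color decomposition argument of \cite{DDM}, applied to the associative algebra $e_ue_v=e^{\hbar[uv]}e_{u+v}$ with the cyclic trace $\tr\,e_u=\delta_{u,0}$. Write $e_k$ for $e_{u_k}$, and $e_\alpha$ for the product along a word $\alpha$. Since $[e_u,e_v]=2\hbar\,\sigma_\hbar([uv])\,e_{u+v}$, we have
\be
(2\hbar)^p\prod_{l=1}^p\sigma_\hbar([U_{l-1}U_l])=\tr\big([\cdots[e_i,e_{\gamma_1}],\ldots,e_{\gamma_p}]\,e_j\big)
=\sum_{\alpha,\beta:\;\gamma\in\alpha\sh\beta}(-1)^{|\alpha|}\,\tr\big(e_ie_\beta e_je_{\alpha^{\rm T}}\big).
\ee
Here $\alpha\sh\beta$ is the set of shuffles and $\alpha^{\rm T}$ is the reversed word. The Parke--Taylor factor $\PT(\pi)=1/(z_{\pi_1\pi_2}\cdots z_{\pi_{p+2}\pi_1})$ obeys the Kleiss--Kuijf relation \cite{KK}
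\be
\PT(i,\beta,j,\alpha^{\rm T})=(-1)^{|\alpha|}\sum_{\gamma\in\alpha\sh\beta}\PT(i,\gamma,j).
\ee
Therefore $-(2\hbar)^pH_\hbar(L)$ is the sum of $\PT(\pi)\,\tr(e_\pi)$ over all cyclic orderings $\pi$ of $L$, in which $i$ and $j$ play no special role. The case $\hbar=0$ follows by continuity.

Now define $h_\hbar(b,N)$ as $H_\hbar(N\cup b)$ with $u_b$ replaced by $-u_N$. For \emph{any} $i\in N$ we then have
\be
z_{ib}\,h_\hbar(b,N)=\sum_{\alpha}\frac{\prod_{l=1}^p\sigma_\hbar([U_{l-1}U_l])}{z_{i\alpha_1}z_{\alpha_1\alpha_2}\cdots z_{\alpha_pb}}, \label{chain}
\ee
where $\alpha$ runs over the orderings of $N\setminus i$.

At $\hbar=0$ this is the known permutation form of $h$ \cite{BDPR}. We check this directly in order to fix the signs. For $N=\{i\}$ both functions equal $1/z_{ib}^2$. For $|N|\geq2$, \eqref{trees} shows that $z_{ib}h(b,N)$ vanishes as $z_b\to\infty$. Its poles in $z_b$ are simple and lie at $z_b=z_c$ with $c\neq i$, and they come from the trees in which $c$ is a leaf. Summing over the vertex to which this leaf is attached gives the partial fraction expansion
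\be
z_{ib}\,h(b,N)=\sum_{c\in N\setminus i}\frac{[u_{N\setminus c}\,u_c]}{z_{cb}}\;z_{ic}\,h(c,N\setminus c).
\ee
Fixing the last letter $\alpha_p=c$ in \eqref{chain} gives the same recursion at $\hbar=0$. Hence $h_0=h$.

\subsection{Proof of the identities}

Let $I^\hbar[f]$ and $Q^\hbar_{ij}[f]$ denote \eqref{I} and \eqref{Q} with $h$ replaced by $h_\hbar$. They are still related by \eqref{IQ}.

In $Q^\hbar_{ij}[f]$, expand $z_{ib}h_\hbar(b,N)$ by \eqref{chain} into chains $(i,\alpha,b)$, and expand $z_{jb}h_\hbar(b,M)$ into chains $(j,\beta,b)$. Reverse the second chain and join it to the first. The result is a chain $(i,\gamma,j)$ through all of $P$, with $\gamma=(\alpha,b,\beta^{\rm T})$ and one marked position $l$, where $\gamma_l=b$. Every marked chain arises exactly once.

The reversal produces $|\beta|+1$ minus signs in the denominator. Since $\sum_Pu_k=0$, the partial sums counted from $j$ are minus the partial sums counted from $i$, in the opposite order. Each of the $|\beta|$ factors $\sigma_\hbar$ therefore changes sign as well, and the net sign is $-1$. At the marked position, $u_N=U_{l-1}$ and $u_M=-U_l$. We obtain
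\be
Q^\hbar_{ij}[f]=\frac{1}{z_{ij}}\sum_\gamma\frac{1}{z_{i\gamma_1}\cdots z_{\gamma_{n-3}j}}
\sum_{l=1}^{n-3}\big(-f(U_{l-1},-U_l)\big)\prod_{l'\neq l}\sigma_\hbar([U_{l'-1}U_{l'}]). \label{glue}
\ee

Compare this with \eqref{H} for $L=P$. If $f=g([uv])$ with $g$ odd, the marked factor is $g([U_{l-1}U_l])$. For $g=\sigma_\hbar$ the sum over $l$ counts the positions, and for $g=\partial_\hbar\sigma_\hbar$ it is the Leibniz rule. If $\phi$ is any odd function, we also have the telescoping sum
\be
\sum_{l=1}^{n-3}\big(\phi(U_{l-1})-\phi(U_l)+\phi(u_{\gamma_l})\big)=\sum_{k\in P}\phi(u_k).
\ee
Writing $x=[uv]$, these three observations give
\be
\begin{aligned}
Q^\hbar_{ij}\big[\sigma_\hbar(x)\big]&=(n-3)\,H_\hbar(P),\\
Q^\hbar_{ij}\big[\partial_\hbar\sigma_\hbar(x)\big]&=\partial_\hbar H_\hbar(P),\\
Q^\hbar_{ij}\big[\sigma_\hbar(x)\big(\phi(u)+\phi(v)-\phi(u+v)\big)\big]&=H_\hbar(P)\sum_{k\in P}\phi(u_k).
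\end{aligned} \label{three}
\ee
No right-hand side depends on $i$ or $j$. By \eqref{IQ}, $I^\hbar[f]=0$ for all three weights, at every $n$ and every $\hbar$.

At $\hbar=0$ the first and third lines give the terms with $c_1$ and $\phi$ in \eqref{weights}. In the second line, $3\hbar^{-1}\partial_\hbar\sigma_\hbar=x^3+\hbar^2x^5/10+\ldots$, so its lowest order is
\be
Q_{ij}[x^3]=3\,\partial_\hbar^2H_\hbar(P)\big|_{\hbar=0}.
\ee
This proves that $Q_{ij}[f]$ is independent of the pair, and that $I[f]=0$, for every weight \eqref{weights}. In particular, the left-hand side of \eqref{HHW} is proportional to $(k_1+\ldots+k_{n-1})^2$ times the first Moyal correction to $H_0(P)$.

As an example of a new identity for the undeformed $h$, take $\phi(u)=[u\mu]^3$ with an arbitrary spinor $\tilde\mu$. In covariant form the result is
\be
\sum_{b\neq n}\<bn\>[b\mu]\sum_{N,M}h(b,n,N)\,h(b,n,M)\,\<b|K_M|n]\<n|K_N|b]\<n|K_N|\mu]\<n|K_M|\mu]=0.
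\ee

\subsection{Proof of completeness}

Let $f$ be an antisymmetric polynomial with $I[f]=0$ at $n=4$ and $n=5$. We show that these two cases already force \eqref{weights}. Write $f_{ij}=f(u_i,u_j)$. At $n=4$,
\be
I[f]=\frac{2[12]}{z_{12}z_{13}z_{23}}\big(z_{12}f_{12}+z_{23}f_{23}+z_{31}f_{31}\big).
\ee
This vanishes for all $z_i$ only if $f_{12}=f_{23}=f_{31}$, that is,
\be
f(u,v)=f(v,-u-v). \label{cyc}
\ee
At $n=5$, one of the sets $N,M$ has a single element $j$ and the other has two elements $k,l$. Using \eqref{cyc},
\be
I[f]=2\sum_{j\neq b}\frac{[kl]\,f_{jb}}{z_{kl}z_{jb}}\left(\frac{[kj]}{z_{lb}}+\frac{[lj]}{z_{kb}}\right),
\ee
where the sum is over ordered pairs $(j,b)$ in $\{1,2,3,4\}$. As $z_1\to z_2$, $z_{12}I[f]$ tends to $-2[34]/(z_{23}z_{24})$ times the left-hand side of
\be
[12]f_{34}+[34]f_{12}-[13]f_{24}-[24]f_{13}+[14]f_{23}+[23]f_{14}=0, \label{cocycle}
\ee
so this equation must hold whenever $u_1+u_2+u_3+u_4=0$.

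Equation \eqref{cocycle} is the Jacobi identity for the structure constants $[uv]+\epsilon f(u,v)$ at first order in $\epsilon$. The essential uniqueness of the Moyal deformation is classical \cite{Vey,Fletcher}. We give a direct proof of the version needed here.

Set $(u_1,u_2,u_3,u_4)=(u,v,w-y,y)$ with $w=-u-v$. With \eqref{cyc} and $x=[uv]$, equation \eqref{cocycle} becomes
\be
\begin{aligned}
0={}&x\big(f(u,y)+f(v,y)+f(w-y,y)\big)+[uy]\big(f(u+y,v)-f(u,v)+f(v,y)\big)\\
&+[vy]\big(f(u,v+y)-f(u,v)-f(u,y)\big).
\end{aligned} \label{cocycle2}
\ee
We may assume that $f$ is homogeneous, of degree $\nu$. For $\nu\leq1$, antisymmetry and \eqref{cyc} give $f=0$, so let $\nu\geq2$. Denote by $\phi_q(u)$ the part of $f(u,y)$ that has degree $q$ in $y$. It has degree $\nu-q$ in $u$.

At order $y^0$, \eqref{cocycle2} says $\phi_0(u)+\phi_0(v)+\phi_0(w)=0$. So $\phi_0$ is linear, and it must vanish since $\nu\geq2$. If $\nu=2$, then $f$ is bilinear and hence a multiple of $x$. If $\nu\geq3$, the order $y^1$ shows in the same way that $\phi_1=0$. The order $y^2$ then reads
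\be
L_yf=-x\big(\phi_2(u)+\phi_2(v)+\phi_2(w)\big),\qquad L_y=[uy]\,y\cdot\partial_u+[vy]\,y\cdot\partial_v. \label{Ly}
\ee
The function $\phi_2$ is odd, because $f(u,y)=-f(-u-y,y)$. So for each fixed $y$, $L_yf$ has the form of the last term in \eqref{weights}.

The operators $L_y$ span the $sl(2)$ algebra that acts on $u$ and $v$ simultaneously. The antisymmetric solutions of \eqref{cyc} and \eqref{cocycle} of degree $\nu$ form a finite-dimensional representation of this algebra. By complete reducibility, each solution is an invariant solution plus a sum of terms $L_yf'$, with each $f'$ a solution. The latter are covered by \eqref{Ly}.

An invariant polynomial of degree $\nu$ in two spinors is a multiple of $x^p$ with $2p=\nu$, and antisymmetry makes $p$ odd. For $f=x^p$ with $p\geq5$, the order $y^3$ of \eqref{cocycle2} is
\be
\binom p2x^{p-2}[uy][vy]\big([uy]+[vy]\big)\neq0.
\ee
Only $x$ and $x^3$ remain, which completes the proof of \eqref{weights}.

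\section{Identities of the KLT Momentum Kernel}
\label{sec3}

In this section we write $a=n-1$ for the pivot leg. Let $\K$ be the linear space of Mandelstam variables $s_{ij}=s_{ji}=2k_i\cdot k_j$, subject only to $s_{ii}=0$ and $\sum_js_{ij}=0$. For a set $I$ of legs, $s_I$ is its squared total momentum. The shifts \eqref{eta} preserve these constraints, so the $\eta_{tj}$ are constant vector fields on $\K$.

Color-ordered gluon amplitudes are cyclic and obey $A(\pi^{\rm T})=(-1)^nA(\pi)$. They also obey the following relations and all their relabelings. For any two words $\rho,\gamma$ that together contain each leg other than $t$ and $n$ once,
\begin{align}
A(t,\gamma,n,\rho^{\rm T})&=(-1)^{|\rho|}\sum_{\pi\in\rho\sh\gamma}\mathsf c(\varphi_\pi)\,A(t,\pi,n), \label{KK}\\
0&=\sum_{\pi\in\rho\sh\gamma}\mathsf s(\varphi_\pi)\,A(t,\pi,n), \label{BCJ}
\end{align}
where
\be
\varphi_\pi=\sum_{k\in\rho}\Big(s_{kt}+\sum_{l\text{ before }k\text{ in }\pi}s_{kl}\Big). \label{phase}
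\ee
In field theory $\mathsf c=1$ and $\mathsf s(\varphi)=\varphi$, and these are the Kleiss--Kuijf and BCJ relations \cite{KK,BCJ,CDF}. For the open string $\mathsf c(\varphi)=\cos\pi\alpha'\varphi$ and $\mathsf s(\varphi)=\sin\pi\alpha'\varphi$; see equations (10) and (12) of \cite{BDV}, and also \cite{Stieberger}.

At a generic point of $\K$ the solutions of these relations form a space of dimension $(n-3)!$. The amplitudes with three given legs in fixed consecutive positions are free coordinates on it \cite{BDV,CHY,Mizera}. Let $A_t$ be the column vector with entries $A(t,a,\beta,n)$, where $\beta$ runs over the orderings of $T\setminus t$. The matrix $C_{tr}$ is defined by
\be
A_t=C_{tr}A_r,\qquad\text{so that}\qquad C_{tj}C_{jr}=C_{tr},\quad C_{tt}=1.
\ee
It is unique, and we may compute it by any sequence of the relations above.

\subsection{A shift symmetry of the transformation matrices}
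\label{shift}

Fix distinct $t,j\in T$ and let $R=T\setminus\{t,j\}$. We claim that \emph{$C_{jt}$ depends only on the variables $s_{kl}$ with $k\in R$.} We use the standard elimination of \cite{BCJ,BDV}, arranged so that only legs in $R$ ever move. Its worldsheet counterpart is to leave four punctures unintegrated, as in \cite{BMRS}.

An entry of $A_j$ has the form $A(j,a,\beta_1,t,\beta_2,n)$, where $\beta_1$ and $\beta_2$ are words in $R$. It is reduced to the basis $A_t$ in three steps.
\begin{enumerate}
\item Reflection and cyclicity give $A(j,a,\beta_1,t,\beta_2,n)=(-1)^nA(t,\beta_1^{\rm T},a,j,n,\beta_2^{\rm T})$.
\item Apply \eqref{KK} with $\rho=\beta_2$. Each resulting amplitude has the form $A(t,\rho',a,\gamma',n)$, where $j$ belongs to $\gamma'$ and $\rho'$ is a word in $R$.
\item If $\rho'$ is not empty, apply \eqref{BCJ} with $\rho=\rho'$ and $\gamma=(a,\gamma')$. The amplitude $A(t,\rho',a,\gamma',n)$ appears with coefficient $\mathsf s(s_{\{t\}\cup\rho'})$. All other terms have the same form with a shorter word between $t$ and $a$. Solve for it, and repeat until only entries of $A_t$ remain.
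\end{enumerate}
At every step $\rho$ is a word in $R$. By \eqref{phase}, every variable that enters a coefficient has an index in $R$, which proves the claim. We also see that in field theory $C_{jt}$ is homogeneous of degree zero, and that its denominators are products of $s_I$ with $I$ a proper subset of $T$ and $|I|\geq2$.

The shifts $\eta_{tj}$ and $\eta_{jt}$ only change variables with both indices in $\{t,j,a,n\}$. Hence $C_{jt}$ and its inverse are invariant under arbitrary finite shifts in these two directions. In particular,
\be
\eta_{tj}(C_{tj})=\eta_{jt}(C_{tj})=0, \label{inv}
\ee
both in field theory and at finite $\alpha'$.

For example, at $n=5$ the three steps give
\be
\begin{pmatrix}A(2,4,1,3,5)\\A(2,4,3,1,5)\end{pmatrix}
=\frac{1}{s_{13}}\begin{pmatrix}-s_{23}-s_{34}&-s_{34}\\-s_{35}&s_{13}+s_{34}\end{pmatrix}
\begin{pmatrix}A(1,4,2,3,5)\\A(1,4,3,2,5)\end{pmatrix},
\ee
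and every variable in $C_{21}$ carries the index $3$.

\subsection{Proof of the angular momentum identity}

Fix $r$ and write $\Gamma_t(X)=C_{rt}\,X(C_{tr})$, which is linear in $X$. Inserting $C_{tr}=C_{tj}C_{jr}$ and using \eqref{inv}, we find
\be
\Gamma_t(\eta_{tj})=C_{rt}C_{tj}\,\eta_{tj}(C_{jr})=\Gamma_j(\eta_{tj}).
\ee
In field theory $\Gamma_t(E)=0$ by homogeneity, while for the string we take $c_t=0$. For the operators \eqref{solutions} it follows that
\be
\sum_{t\in T}\Gamma_t(X_t)=\sum_{t\neq j}m_{tj}\big(\Gamma_t(\eta_{tj})-\Gamma_j(\eta_{tj})\big)=0. \label{pairs}
\ee
This is \eqref{master}. It holds term by term, with one term for each ordered pair $(t,j)$.

It remains to bring the angular momentum operators into the form \eqref{solutions}. We do so in any dimension $d$. A rotation of leg $t$ alone violates momentum conservation, so the legs $a$ and $n$ must recoil. Take two vectors with $\xi\cdot k_a=0$ and $\zeta\cdot k_n=0$, and let $J_t(\xi,\zeta)$ be the derivative along
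\be
\delta k_t=\xi\,(\zeta\cdot k_t)-\zeta\,(\xi\cdot k_t),\qquad
\delta k_a=-\xi\,(\zeta\cdot k_t),\qquad
\delta k_n=\zeta\,(\xi\cdot k_t). \label{J}
\ee
This preserves momentum conservation and all mass shells. It acts on leg $t$ as the Lorentz generator $\xi\wedge\zeta$, and $\sum_tJ_t$ acts as that generator on all $n$ legs. For $s_{an}\neq0$ these bivectors span the Lorentz algebra, since they include $k_a\wedge k_n$, $k_a\wedge e$, $e\wedge k_n$ and $e\wedge e'$ for all $e,e'$ orthogonal to $k_a$ and $k_n$.

Put $m_{tj}=2(\zeta\cdot k_t)(\xi\cdot k_j)$. For $i,j\in T\setminus t$, \eqref{J} gives
\be
J_ts_{ij}=0,\qquad J_ts_{ja}=-m_{tj},\qquad J_ts_{jn}=m_{jt}.
\ee
These variables are coordinates on $\K$. Indeed, the constraint for leg $j$ fixes $s_{jt}$, and the constraints for $t,a,n$ then fix $s_{ta},s_{tn},s_{an}$. Comparison with \eqref{eta} shows that
\be
J_t(\xi,\zeta)=\sum_{j\in T\setminus t}\big(m_{tj}\,\eta_{tj}-m_{jt}\,\eta_{jt}\big)
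\ee
on functions of the Mandelstam variables. By \eqref{pairs},
\be
\sum_{t\in T}C_{rt}\;J_t(\xi,\zeta)(C_{tr})=0 \label{final}
\ee
for every $n$, $d$ and $\alpha'$. The argument applies at every point of $\K$ where the matrices $C$ are regular, so Gram determinant constraints do not affect it.

In four dimensions, the operator of \cite{DFFW,RF} is defined with $\tilde\lambda_a$ and $\tilde\lambda_n$ eliminated by momentum conservation. Contract its two symmetric indices with an arbitrary spinor $\tilde\mu$. Up to normalization, it then generates
\be
\delta\tilde\lambda_t=[\mu t]\,\tilde\mu,\qquad
\delta\tilde\lambda_a=-\frac{\<tn\>}{\<an\>}[\mu t]\,\tilde\mu,\qquad
\delta\tilde\lambda_n=\frac{\<ta\>}{\<an\>}[\mu t]\,\tilde\mu.
\ee
With $s_{ij}=\<ij\>[ji]$, this is \eqref{J} for $\xi=\lambda_a\tilde\mu$ and $\zeta=2\lambda_n\tilde\mu/\<an\>$. Multiply \eqref{final} on the left by $S_r$ and use $S_rC_{rt}=D_{rt}S_t$, the identity proved in \cite{RF}. We obtain
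\be
\sum_{t\in T}D_{rt}\,S_t\,J_t(C_{tr})=0,
\ee
which is the conjecture of Du, Feng, Fu and Wang.

The identity assumed in \cite{Schwab} is another special case. Let $q$ and $\epsilon$ be the momentum and polarization of the soft particle. Put $\kappa_i=\epsilon\cdot k_i/q\cdot k_i$ and $\mathcal J_i=\epsilon_\mu q_\nu J_i^{\mu\nu}/q\cdot k_i$, normalized so that $\mathcal J_ik_i=\kappa_iq-\epsilon$. The relevant operator is\footnote{In equation (30) of \cite{Schwab}, the terms that correspond to $\kappa_n\mathcal J_a$ and $\kappa_a\mathcal J_n$ are printed with the opposite signs. We use the signs for which $\Delta_t$ is gauge invariant and preserves momentum conservation, so that its action on $C$ is well defined.}
\be
\Delta_t=(q\cdot k_t)\big((\kappa_n-\kappa_a)\mathcal J_t+(\kappa_t-\kappa_n)\mathcal J_a+(\kappa_a-\kappa_t)\mathcal J_n\big).
\ee
On the momenta it acts as \eqref{J} with $\xi=\epsilon-\kappa_aq$ and $\zeta=\epsilon-\kappa_nq$. Hence $\sum_tD_{rt}S_t\,\Delta_t(C_{tr})=0$ in any dimension.

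\subsection{Proof of completeness}

We now work in field theory with $n\geq5$. At a given point of $\K$, \eqref{master} is a linear system for the tangent vectors $X_t$. It does not depend on the choice of $r$, because
\be
\sum_tC_{rt}X_t(C_{tr})=C_{rk}\Big(\sum_tC_{kt}X_t(C_{tk})\Big)C_{kr}+C_{rk}\Big(\sum_tX_t\Big)(C_{kr}).
\ee

The family \eqref{solutions} has $(n-2)(n-3)+(n-3)=(n-1)(n-3)$ parameters. At a generic point they are independent, since $X_ts_{ij}=c_ts_{ij}$ and $X_ts_{ja}=c_ts_{ja}-m_{tj}$ for $i,j\in T\setminus t$. The solution space of a linear system cannot be larger at a generic point than at a special point where its coefficients are regular. It is therefore enough to find one regular point at which every solution has the form \eqref{solutions}.

Let $\K'\subset\K$ be the subspace on which $s_{ia}=0$ for all $i$. This is the Mandelstam space of the $n-1$ legs $T\cup\{n\}$. Take a generic point $s^*\in\K'$. There $s_I\neq0$ for every proper subset $I$ of $T$ with $|I|\geq2$, so all the matrices $C$ are regular at $s^*$.

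Let $(X_t)$ be a solution at $s^*$. Subtract from it the solution \eqref{solutions} with $c_t=0$ and $m_{tj}=-X_ts_{ja}$. Afterwards $X_ts_{ja}=0$ for $j\in T\setminus t$, and $\sum_tX_t=0$ extends this to $j=t$. So every $X_t$ is now tangent to $\K'$. We fix $k\in T$ and show that $X_k$ is proportional to $E$.

The first step is to pass to $n-1$ points. Let $A'$ be any solution of the amplitude relations for the legs $T\cup\{n\}$. Let $y$ be the vector with entries $A'(k,\beta,n)$. For $t\in T\setminus k$, let $y_t$ be the vector of basis amplitudes $A'(t,k,\beta',n)$, and write $y=B_ty_t$. Then
\be
C_{kt}\,\iota_t=-B_t\qquad\text{on }\K', \label{CB}
\ee
where the constant matrix $\iota_t$ selects the columns that multiply the amplitudes $A(t,a,k,\beta',n)$.

To see this, run the reduction of section \ref{shift} with $j=k$. A leg that has been placed between $a$ and $k$ stays between them in all later steps, so such terms never reach the selected columns. In the other terms, the adjacent pair $(a,k)$ behaves as a single leg with invariants $s_{la}+s_{lk}=s_{lk}$. Steps 2 and 3 then become the $(n-1)$-point relations that reduce $A'(k,\beta,n)$ to $y_t$. Step 1 contributes $(-1)^n$ instead of $(-1)^{n-1}$, which gives the sign in \eqref{CB}.

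Now take $r=k$ in \eqref{master}. Since $C_{kt}C_{tk}=1$, it reads $\sum_{t\neq k}X_t(C_{kt})\,C_{tk}=0$. Apply this to $y$. By \eqref{CB} we have $C_{tk}\,y=-\iota_ty_t$. We may also differentiate \eqref{CB} along $X_t$, which is tangent to $\K'$. The result is
\be
\sum_{t\neq k}X_t(B_t)\,y_t=0. \label{By}
\ee

Next consider any $(n-1)$-point BCJ relation. Use the Kleiss--Kuijf relations to write it as $\ell(s)\,y=0$, where the row vector $\ell(s)$ is linear in $s\in\K'$. Differentiating the identity $\ell(s)B_t(s)=0$ gives $\ell(s^*)X_t(B_t)=-\ell(X_t)B_t$. Multiplying \eqref{By} by $\ell(s^*)$ therefore yields
\be
0=-\sum_{t\neq k}\ell(X_t)\,y=\ell(X_k)\,y.
\ee
So every solution $A'$ at $s^*$ also satisfies the BCJ relations with $s^*_{ij}$ replaced by $Y_{ij}=X_ks_{ij}$.

Finally, take any three distinct legs $i,j,l$ in $T\cup\{n\}$ and a fourth leg $e$, which exists since $n\geq5$. The relation \eqref{BCJ} with $\rho=(i)$ is
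\be
s^*_{ij}\,A'(j,i,l,\ldots,e)+(s^*_{ij}+s^*_{il})\,A'(j,l,i,\ldots,e)+\ldots=0.
\ee
All amplitudes here except the first belong to the basis $A'(j,l,\ldots,e)$. Subtract $Y_{ij}/s^*_{ij}$ times this relation from its copy with $Y$ in place of $s^*$. What remains is a linear relation among free coordinates, so its coefficients vanish. This gives $Y_{il}/s^*_{il}=Y_{ij}/s^*_{ij}$ for all $i,j,l$. Hence all these ratios are equal, and $X_k=c_kE$. The condition $\sum_kX_k=0$ gives $\sum_kc_k=0$, which completes the proof.

\subsection{Discussion}

Rao and Feng reduced the conjecture to $\sum_t\Sigma_t^{-1}J_t(\Sigma_t)=0$. Here the columns of $\Sigma_t$ are the Parke--Taylor factors of the orderings $(t,a,\beta,n)$, evaluated on the $(n-3)!$ solutions of the scattering equations. This form now follows as well. Each column obeys the amplitude relations \cite{CHY}, so $\Sigma_t=C_{tr}\Sigma_r$ and
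\be
\sum_t\Sigma_t^{-1}J_t(\Sigma_t)=\Sigma_r^{-1}\Big(\sum_tC_{rt}J_t(C_{tr})\Big)\Sigma_r+\Sigma_r^{-1}\Big(\sum_tJ_t\Big)(\Sigma_r)=0.
\ee
The last term vanishes because, with three punctures held fixed, $\Sigma_r$ depends only on the Mandelstam variables.

Completeness also shows that the extension to $J_{\mu\nu}$ suggested in \cite{RF} depends on how the recoil is shared. Take $n\geq5$ and $d\geq n-1$, so that generic points of $\K$ are realized. Let $\Omega$ be a Lorentz generator with $\Omega k_a=\Omega k_n=0$, and let leg $a$ absorb all the recoil: $\delta k_t=\Omega k_t=-\delta k_a$. These variations are on shell, conserve momentum and add up to a Lorentz transformation. They leave $s_{ij}$ and $s_{jn}$ unchanged for $i,j\in T\setminus t$, so \eqref{solutions} would require all $c_t$ and $m_{jt}$ to vanish. But $\delta s_{ja}=-2k_j\cdot\Omega k_t$ is generically nonzero. The identity therefore fails for this prescription, although it holds for \eqref{J}.

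Our two completeness statements concern $\hbar=0$ and $\alpha'=0$. For nonzero values of these parameters we have proved the identities \eqref{three} and \eqref{pairs}, but we have not shown that there are no others.

\end{document}
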